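\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\spnewtheorem{observation}{Observation}{\normalfont\bfseries}{\itshape}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\problembox}[4]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\hfill\textbf{Parameter:} #3\\ \textbf{Input:} #2\\ \textbf{Task:} #4
\end{minipage}}\medskip}

\title{Finding $k$-Secluded Minor-Free Subgraphs in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{$k$-Secluded Connected $\F$-Minor-Free Subgraph} problem asks for a heaviest connected induced subgraph that has at most~$k$ neighbors and no minor from~$\F$. We solve it in randomized time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ for every finite family~$\F$, and hence for every minor-closed target class. The algorithm is deterministic if~$\F$ contains a planar graph. The dependence on~$k$ is optimal under the Exponential Time Hypothesis. The algorithm rests on two combinatorial results. First, for every hereditary class, all connected $k$-secluded subgraphs from the class through a given vertex fit into~$16^k$ regions, each within~$2k$ vertex deletions of having all its components in the class. Second, in a graph that is minor-free outside a boundary of size~$t$, deletions of at most~$t$ vertices produce only~$2^{\Oh(t)}$ inequivalent partial solutions.
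\end{abstract}

\section{Introduction}

\paragraph{Background}
A vertex set~$C$ of a graph is \emph{$k$-secluded} if $|N(C)|\le k$. Golovach, Heggernes, Lima, and Montealegre~\cite{GHLM} studied the problem of finding a heaviest connected $k$-secluded set that induces a graph from a prescribed class. Their algorithms are double-exponential in~$k$ for trees, and triple-exponential for classes with finitely many forbidden induced subgraphs. Donkers, Jansen, and de Kroon~\cite{DJK} improved the time for trees to $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$. They asked whether single-exponential time is possible, and whether their approach extends to the following problem, in which trees are the case $\F=\{K_3\}$.

\problembox{$k$-Secluded Connected $\F$-Minor-Free Subgraph}{A graph~$G$, an integer~$k\ge0$, and weights $w\colon V(G)\to\mathbb{N}^+$.}{$k$}{Among the non-empty $k$-secluded sets~$C$ for which~$G[C]$ is connected and has no minor from~$\F$, find one of maximum weight, if there is any.}

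Jansen, de Kroon, and W\l{}odarczyk~\cite{JKWa} later obtained time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ for finitely many forbidden induced subgraphs by listing all maximal solutions. As they point out, this cannot work for forbidden minors: there can be $(n/k)^{\Omega(k)}$ maximal $k$-secluded trees.

\paragraph{Results}
For every fixed finite family~$\F$ we solve the problem in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ (Theorem~\ref{thm:main}). This covers target classes of unbounded treewidth, such as planar graphs, graphs of bounded genus, and $K_h$-minor-free graphs. For these we are not aware of any earlier explicit running-time bound. The algorithm is randomized: any set it returns is feasible, and it returns an optimum with probability at least~$2/3$. If~$\F$ contains a planar graph, it is deterministic. So the general problem of~\cite{DJK} can be solved within the time bound sought there for trees. The Exponential Time Hypothesis (ETH) rules out time $2^{o(k)}\cdot n^{\Oh(1)}$ already for $\F=\{K_3\}$.

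Two ingredients are of independent interest. Theorem~\ref{thm:cover} covers the connected $k$-secluded subgraphs from an \emph{arbitrary} hereditary class by~$16^k$ simple regions per root vertex. Theorem~\ref{thm:count} shows that dynamic programming for excluded minors needs only~$2^{\Oh(t)}$ states when both the width and the number of deletions are~$\Oh(t)$ and the bags contain a deletion set.

\paragraph{Techniques}
Important separators reduce the problem to instances in which a deletion set of size~$\Oh(k)$ is known. Three difficulties remain.

The first is large treewidth. We choose random bands in a near-embedding of the graph and forbid deletions inside them. This makes almost all edges across the middle of a band irrelevant. Removing these edges gives treewidth~$\Oh(k)$, and a fixed solution survives with probability~$\Omega(1/n)$.

The second is that a boundary of size~$t$ admits up to $2^{\Theta(t\log t)}$ different behaviors. We show that only~$2^{\Oh(t)}$ of them arise from few deletions in one graph. The proof encodes about~$t$ partial solutions \emph{jointly}. They share a coarse decomposition, and the expensive information, namely which boundary vertex belongs to which part, is written down once for a whole group.

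The third is to recognize equivalent partial solutions without trying all $2^{\Theta(t\log t)}$ ways to extend them. We do this by a parity argument and a dynamic program over subsets.

\paragraph{Related work}
Bla\v{z}ej et al.~\cite{BJORS} bound the number of maximal secluded sets with a hereditary CMSO property by a function of~$k$. They require the neighborhood to be a minimal separator between two terminal sets, which our solutions need not satisfy. For deleting~$k$ vertices to obtain an $\F$-minor-free graph, the published parameter dependence is~$2^{\Oh(k)}$ if~$\F$ contains a planar graph~\cite{Kim,Wlo}, $2^{\Oh(k\log k)}$ for planarization~\cite{JLS}, and $2^{\mathrm{poly}(k)}$ in general~\cite{MSST}. The last two bounds are too large for us, so we obtain the deletion subroutine we need from our own dynamic program. With unboundedly many deletions, treewidth~$t$ allows time $2^{\Oh(t\log t)}n$, by the linear-size representatives of Baste, Sau, and Thilikos~\cite{BST}. This is optimal for planarization under ETH~\cite{Pil}.

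We build on several known ideas. The bands combine the layerings of Lipton and Tarjan~\cite{LT} and Baker~\cite{Baker} with irrelevant vertices~\cite{RS13,RS22}. Rerouting a minor through few vertices of an annulus appears in~\cite{BST,GST}. Random decompositions that lose a polynomial factor in the success probability are used for pattern covering~\cite{FLMPPS,MPP}. Separator hierarchies are a standard way to encode a single graph~\cite{BBK}. The exchange argument for deletion sets in Theorem~\ref{thm:cover} follows~\cite{JKWb}.

\paragraph{Organization}
Section~\ref{sec:frame} defines equivalence and safe edge deletion. Section~\ref{sec:thin} reduces the treewidth. Section~\ref{sec:types} counts and compares partial solutions. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:concl} lists open problems.

\section{Framework for comparing partial solutions}\label{sec:frame}

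Graphs are simple unless stated otherwise; for basic notions see~\cite{Book}. A vertex set is connected if it induces a connected graph. We fix a finite non-empty family~$\F$ of non-empty graphs, as the other cases are trivial. All constants, including the degrees of polynomials, may depend on~$\F$. The letter~$t$ always denotes a positive integer.

Let~$\C$ be the class of graphs all of whose components are $\F$-minor-free. It is closed under minors and disjoint unions, and it excludes~$K_h$ for some constant $h\ge5$. A graph lies outside~$\C$ exactly if it has a connected spanning supergraph of a member of~$\F$ as a minor. Hence there is a finite set~$\J$ of graphs such that $G\notin\C$ if and only if~$G$ contains a subdivision of some $J\in\J$. We call such a subdivision an \emph{obstruction}. Its \emph{branch vertices} are the images of~$V(J)$. Let~$p$ be the maximum order of a graph in~$\J$. Membership in~$\C$ can be tested in polynomial time~\cite{RS13}.

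\begin{definition}
Let~$R$ and~$R'$ be graphs that contain a vertex set~$B$, the \emph{boundary}. A \emph{context} is a graph~$\Lambda$ that shares exactly the vertices of~$B$ with each of them. We write $R\equiv_B R'$ if the same pairs of~$B$ are connected in both graphs and
\[R\cup\Lambda\in\C\iff R'\cup\Lambda\in\C\qquad\text{for every context }\Lambda.\]
The equivalence classes are called \emph{types}.
\end{definition}

\begin{observation}\label{obs:cong}
If $R\equiv_B R'$, then $R\cup\Lambda\equiv_{B'}R'\cup\Lambda$ for every context~$\Lambda$ and every $B'\subseteq V(\Lambda)$.
\end{observation}

A \emph{trace} of~$(R,B)$ is a subgraph of~$R$ given as a subdivision of a graph, its \emph{shape}. The vertices of the shape are called \emph{nodes}. They must include all vertices of the trace in~$B$, and at most~$p$ others. Shapes are compared up to isomorphisms that fix~$B$ pointwise.

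\begin{observation}\label{obs:trace}
If~$O$ is an obstruction in $R\cup\Lambda$, then $O\cap R$ is a trace whose nodes are $V(O)\cap B$ and the branch vertices in~$R$. Replacing it by a trace of~$(R',B)$ of the same shape gives an obstruction in $R'\cup\Lambda$.
\end{observation}

No parallel edges arise here, since every cycle of~$O$ has at least three branch vertices. It follows that the set of shapes determines the type. For bounded~$|B|$ there are thus boundedly many types. In that case one trace of each shape can be found in polynomial time, by guessing the nodes and finding disjoint paths~\cite{RS13}.

The next notion describes edge deletions that are safe as long as a set~$U$ stays intact.

\begin{definition}
A \emph{$U$-thinning} of~$G$ is a graph~$G'$ obtained by deleting edges of~$G[U]$, such that for every $S\subseteq V(G)\setminus U$ the components of $G-S$ and $G'-S$ have the same vertex sets, and $G-S\equiv_{V(G)\setminus(U\cup S)}G'-S$.
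\end{definition}

\begin{observation}\label{obs:thin}
A $U$-thinning is a $U'$-thinning for every $U'\supseteq U$. A $U'$-thinning of a $U$-thinning of~$G$ is a $(U\cup U')$-thinning of~$G$.
\end{observation}

Let~$a$ be an integer such that every $K_h$-minor-free graph on~$n$ vertices has at most~$an/2$ edges~\cite{Mader}. We call $X\subseteq V(G)$ \emph{guarding} if it contains three pairwise disjoint, possibly empty sets $Z_1,Z_2,Z_3$ with $G-Z_j\in\C$ for each~$j$.

\begin{lemma}\label{lem:sparse}
Let $D_1,\dots,D_m$ be disjoint connected sets in $G-X$ and let $N_i=N(D_i)\cap X$.
\begin{enumerate}
\item[(a)] If $G\in\C$, then $\sum_{i:|N_i|>a}|N_i|\le a|X|$. In particular, this sum has at most~$|X|$ terms.
\item[(b)] If~$X$ is guarding, then $\sum_{i:|N_i|>2a}|N_i|\le4a|X|$. Moreover, the number of distinct sets~$N_i$ and the number of edges of~$G[X]$ are $\Oh(|X|+1)$.
\end{enumerate}
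\end{lemma}
\begin{proof}
Let the sum in~(a) have value~$s$ and~$m'$ terms. Contracting the corresponding sets~$D_i$ shows $s\le a(|X|+m')/2\le a|X|/2+s/2$, which proves~(a).

If $|N_i|>2a$, then $|N_i\setminus Z_j|\ge|N_i|/2>a$ for $j=1$ or $j=2$. So the inequality in~(b) follows from~(a), applied to $G-Z_1$ and $G-Z_2$.

Let~$Q$ be the graph obtained from~$G[X]$ by turning each~$N_i$ of size at most~$2a$ into a clique. Fix $X'\subseteq X$ and~$j$. Take a maximal matching between pairs in $X'\setminus Z_j$ and indices~$i$ with $|N_i|\le2a$, where a pair may be matched to~$i$ if it lies in~$N_i$. The matched pairs and the edges of $G[X'\setminus Z_j]$ form a minor of $G-Z_j$, so there are $\Oh(|X'|)$ of them. Every other edge of $Q[X'\setminus Z_j]$ lies in~$N_i$ for a matched index~$i$. Since every pair avoids some~$Z_j$, the graph~$Q[X']$ has $\Oh(|X'|)$ edges. Thus~$Q$ has bounded degeneracy, and therefore $\Oh(|X|+1)$ cliques. \qed
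\end{proof}

\section{Thinning minor-free graphs}\label{sec:thin}

Section~\ref{sec:tools} states the results we cite. Section~\ref{sec:patch} finds an irrelevant edge among prescribed candidates. Section~\ref{sec:cut} uses this to create small separators, and Section~\ref{sec:tw} turns them into a tree decomposition.

\subsection{Tools}\label{sec:tools}

We use the structure theorem of Robertson and Seymour~\cite{RS16} in the form of Diestel et al.~\cite[Theorem~4]{DKMW}, applied at a bag that balances a given weight function. For polynomial-time algorithms see~\cite{DHK,GKR}, and also~\cite{BLLSX}.

\begin{proposition}\label{prop:structure}
There is a constant~$\alpha$ for which the following can be computed in polynomial time, given a $K_h$-minor-free graph~$H$ with non-negative vertex weights~$\mu$: disjoint sets $A,V_0\subseteq V(H)$ with $|A|\le\alpha$, and a supergraph $\Gamma_0\cup\dots\cup\Gamma_s$ of~$H[V_0]$ on~$V_0$ with $s\le\alpha$, such that:
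\begin{enumerate}
\item $\Gamma_0$ is drawn in a surface~$\Sigma$ of Euler genus at most~$\alpha$.
\item The \emph{vortices} $\Gamma_1,\dots,\Gamma_s$ are disjoint. Each meets~$\Gamma_0$ in \emph{rim vertices} $x_1,\dots,x_m$, which lie in this order on the boundary of a disc. It has a path decomposition of width at most~$\alpha$ with~$m$ bags, whose $i$-th bag contains~$x_i$. The interiors of the discs avoid each other and~$\Gamma_0$.
\item Each component~$D$ of $H-A-V_0$ has $\mu(D)\le\mu(H)/2$. The set $N(D)\setminus A$ lies in a vortex bag, or it is a clique of~$\Gamma_0$ on at most three vertices that bounds a face if it has three.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite{LT,Epp,DMW}}]\label{prop:paths}
Consider a connected graph of Euler genus at most~$g$ with non-negative vertex weights and a rooted spanning tree. There are $2g+3$ tree paths starting at the root whose removal leaves only components of at most half the total weight.
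\end{proposition}

A cycle in the plane \emph{encloses} a set if the set lies in the open disc bounded by the cycle.

\begin{proposition}[{\cite{RS22}}]\label{prop:link}
For every~$\ell$ there is~$c$ such that the following holds. Let $G=G_1\cup G_2$, where~$G_1$ is drawn in a closed disc bounded by a cycle of~$G_1$, and~$G_2$ meets~$G_1$ only on this cycle. Let~$v$ be a vertex of~$G_1$ enclosed by~$c$ disjoint cycles of~$G_1$. Then any family of at most~$\ell$ disjoint paths in~$G$ with ends outside~$G_1$ can be replaced by disjoint paths in $G-v$ joining the same pairs.
\end{proposition}

We also use a standard fact, which follows by repeatedly removing the vertices of the outer face.

\begin{observation}\label{obs:peel}
Let~$Q$ be a connected set in the plane. If every curve from~$Q$ to infinity meets a plane graph in at least~$m+2$ points, then the graph has~$m$ disjoint cycles enclosing~$Q$.
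\end{observation}

\subsection{Irrelevant edges in a patch}\label{sec:patch}

\begin{definition}
A \emph{patch} of~$G$ with \emph{apex set} $A\subseteq V(G)$ is a connected plane graph~$\Pi$ whose vertices~$v$ \emph{represent} disjoint non-empty sets $\rep v\subseteq V(G)\setminus A$, with union~$K$, such that:
\begin{enumerate}
\item[(P1)] distinct $u,v$ are adjacent in~$\Pi$ exactly if~$G$ has an edge between~$\rep u$ and~$\rep v$;
\item[(P2)] if~$v$ is not on the outer face, then $N_G(\rep v)\subseteq K\cup A$;
\item[(P3)] $|\rep v|=1$, except on an independent set of \emph{flap vertices}. A flap vertex~$v$ has degree at most three, and every component of $G[\rep v]$ is adjacent to~$\rep u$ for every neighbor~$u$ of~$v$.
\end{enumerate}
An edge~$uv$ represents all edges between~$\rep u$ and~$\rep v$. For a set~$D$ we put $\rep D=\bigcup_{v\in D}\rep v$.
\end{definition}

\begin{lemma}\label{lem:patch}
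There are constants~$c$ and~$L$ with the following property. Suppose we are given a patch with $|A|\le\alpha+a$, together with~$L$ nested disjoint cycles of~$\Pi$ and~$L$ disjoint closed discs enclosed by the innermost cycle. Suppose the $i$-th disc contains~$c$ disjoint cycles enclosing an edge~$e_i$, and that~$e_i$ lies on some cycle of~$\Pi$. Then in polynomial time we can find~$i$ such that deleting the edges represented by~$e_i$ gives a $K$-thinning of~$G$.
\end{lemma}
\begin{proof}
Since~$e_i$ lies on a cycle, (P3) shows that the ends of each deleted edge stay connected within~$K$. So components are preserved for every choice of~$i$. Let $G^*=(G-S)\cup\Lambda$, where~$S$ and the context~$\Lambda$ avoid~$K$. We must choose~$i$, independently of~$G^*$, so that if~$G^*$ has an obstruction, then it has one avoiding the deleted edges.

Call a vertex of an obstruction~$O$ \emph{principal} if it is a branch vertex, lies in~$A$, or is adjacent in~$O$ to a vertex of these two kinds. The number of principal vertices is at most a constant~$\ell$. Let~$c$ be given by Proposition~\ref{prop:link} for~$\ell$.

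\begin{claim}
Let~$O$ be an obstruction in $G^*-\rep D$, where $D\subseteq V(\Pi)$. Let~$v$ be enclosed by~$c$ disjoint cycles of $\Pi-D$. Suppose no vertex in the closed disc of the outermost one lies on the outer face of~$\Pi$ or represents a set containing a principal vertex. Then $G^*-\rep{D\cup\{v\}}$ has an obstruction with the same principal vertices.
\end{claim}

To see this, remove the branch vertices and~$A$ from~$O$, and add the branch vertices outside~$A$ as one-vertex paths. This gives at most~$\ell$ disjoint paths in $G^*-A-\rep D$, all with principal ends. For each flap vertex~$f$ in the disc, identify~$\rep f$ to one vertex. This set has at most three neighbors and contains no end, so at most one path visits it. After shortcutting, the paths are therefore still disjoint paths. By (P1) and (P2), Proposition~\ref{prop:link} applies and reroutes them to avoid~$v$. By (P3) the new paths lift back. They have the same ends, so they again complete an obstruction. This proves the claim.

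\emph{Narrowing an annulus.} Leaving out the first and the last of the nested cycles, form~$\ell+1$ disjoint groups of $2c+3$ consecutive cycles. Each group spans a closed annulus, and these annuli are disjoint. Treat each annulus separately, starting with $D=\emptyset$. While $\Pi-D$ has $2c+3$ disjoint paths across the annulus, take minimal such paths $P_1,\dots,P_{2c+3}$ in cyclic order. Add to~$D$ a vertex~$v$ in which~$P_{c+2}$ meets the middle cycle.

Consider the disc~$\Delta$ that~$P_1$ and~$P_{2c+3}$ cut from the annulus and that contains~$v$. A curve from~$v$ to its boundary meets~$v$ and, in addition, $c+1$ of the other paths or~$c+1$ of the other cycles. These cycles avoid~$D$. By Observation~\ref{obs:peel}, just before~$v$ is added it is enclosed by~$c$ disjoint cycles of $\Pi-D$ within~$\Delta$. Repeated use of the claim gives:
\begin{quote}
$(*)$ If~$G^*$ has an obstruction with no principal vertex represented in the annulus, then it has an obstruction avoiding the final set~$\rep D$.
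\end{quote}

By Menger's theorem, at most $2c+2$ vertices meet all remaining paths across the annulus. Replace each flap vertex among them by its neighbors in $\Pi-D$, and call the resulting set~$Y$. Put $B=A\cup\rep Y$. Let~$I$ be the set represented by the vertices reachable in $\Pi-D-Y$ from the~$L$ given discs. None of these vertices is on the outer face, so $N_G(I)\subseteq B\cup\rep D$.

\emph{Choosing the edge.} For each annulus, fix one trace of $(G[I\cup B],B)$ of each shape. \emph{Protect} its nodes and their neighbors in the trace. The total number of protected vertices is bounded by a constant that does not depend on~$L$. Take~$L$ larger than this constant and at least $(\ell+1)(2c+3)+2$. Choose~$i$ so that no protected vertex is represented in the $i$-th disc.

Suppose~$G^*$ has an obstruction. In one of the annuli no principal vertex is represented, so by~$(*)$ some obstruction avoids its set~$\rep D$. Replace the trace of this obstruction in $G[I\cup B]$ by the fixed trace of the same shape. The fixed trace uses the same vertices of~$B$ and otherwise lies in $I\subseteq K$, so it avoids~$S$. By Observation~\ref{obs:trace} we obtain an obstruction in~$G^*$. All its principal vertices in~$I$ are protected. The claim, with $D=\emptyset$ and~$v$ an end of~$e_i$, now yields the required obstruction. \qed
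\end{proof}

\subsection{Creating balanced separators}\label{sec:cut}

Let~$H$ be an induced subgraph of~$G$ and let $M\subseteq V(H)$ be a set of \emph{marked} vertices. A connected set in~$H$ is \emph{bad} if it meets~$M$ or has more than~$a$ neighbors in $V(G)\setminus V(H)$.

\begin{lemma}\label{lem:cut}
Suppose $H\in\C$ and that there are at most~$\beta$ disjoint bad sets. Given non-negative weights~$\mu$ on~$V(H)$ and an integer $q\ge1$ in unary, we can compute in polynomial time pairwise disjoint sets $U_1,\dots,U_q\subseteq V(H)\setminus M$, and for each~$i$ a $U_i$-thinning~$G_i$ of~$G$ and a set $Y_i\subseteq V(H)$, such that $|Y_i|=\Oh(q+\beta/q)$ and every component of $G_i[V(H)]-Y_i$ has weight at most $\mu(H)/2$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:structure}. If $V_0=\emptyset$, take $U_i=\emptyset$ and $Y_i=A$. Otherwise we proceed in four steps. A set is \emph{light} if its weight is at most $\mu(H)/2$.

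\subsubsection*{A graph on the surface}
Let~$\Gamma$ consist of the vertices of~$\Gamma_0$ and those of its edges that belong to~$H$. Join consecutive rim vertices of each vortex, inside its disc if they are not yet adjacent. Consider the components~$D$ of $H-A-V_0$ for which $N_H(D)\setminus A$ is non-empty and lies in no vortex bag. Group them by this set, and add one flap vertex per group, adjacent to the set. The resulting graph~$\Gamma$ is drawn in~$\Sigma$.

Define a projection~$\pi$ to~$V(\Gamma)$ as follows. It fixes~$V(\Gamma_0)$ and sends each group to its flap vertex. It sends any other vortex vertex to a rim vertex whose bag contains it. It sends any other component~$D$ with $N_H(D)\not\subseteq A$ to a rim vertex whose bag contains $N_H(D)\setminus A$. It is undefined elsewhere. Give $v\in V(\Gamma)$ the weight $\mu(\pi^{-1}(v))$.

Obtain~$T$ from~$\Gamma$ by placing a vertex of weight zero in each face and joining it to all vertices incident with the face. Then~$T$ is connected and drawn in~$\Sigma$. Below we delete edges from~$\Gamma$ and~$G$, but~$T$ stays fixed.

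\subsubsection*{Levels and bands}
Take a breadth-first search tree of~$T$, and let~$X$ be the union of $2\alpha+3$ root paths as in Proposition~\ref{prop:paths}. They can be found by trying all choices. The \emph{level} of~$v$ is the largest~$j$ such that some path from~$v$ to~$X$ uses only vertices of depth at least~$j$. Levels have four properties.
\begin{itemize}
\item Levels of adjacent vertices differ by at most one, because depths do.
\item On~$X$ the level equals the depth. So~$X$ has at most $2\alpha+3$ vertices per level.
\item The vertices of level at least~$j$ induce at most $2\alpha+3$ components, since each component contains the end of one of the root paths.
\item The vertices of level less than~$j$, if any, induce a connected graph. They consist of the vertices of depth less than~$j$ and entire components of the rest of~$T$.
\end{itemize}

Choose a level~$j_0$ such that the vertices below it and the vertices above it form two light sets. Let~$\omega$ be a constant that is large compared with~$c$ and~$L$. The \emph{band} with center~$j$ consists of the vertices of levels $j-\omega,\dots,j+\omega$. For $i=1,\dots,2q+3\alpha$ consider the two bands with centers $j_0\pm i(2\omega+1)$. All these bands are disjoint and avoid level~$j_0$. The rim vertices of a vortex are at pairwise distance at most two in~$T$, so they occupy at most three levels. We may therefore keep~$2q$ indices~$i$ whose bands contain no rim vertex. Let~$U_i$ consist of the unmarked vertices that project into the two bands of~$i$.

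\subsubsection*{Thinning a band}
Fix one of these bands, with center~$j$. Let~$\beta_j$ be the maximum number of disjoint bad sets that project into it. A \emph{rung} is a path in the current graph~$\Gamma$ from below the band to above it, with all inner vertices in the band. We delete edges between levels~$j$ and~$j+1$ until there are only $\Oh(\beta_j+1)$ disjoint rungs.

Compute a maximum family of disjoint rungs, say of size $m\ge1$. Within~$\Sigma$, contract a spanning tree of the part of~$T$ below the band to a point~$u$. Likewise contract each of the at most $2\alpha+3$ components above the band to a point. Keep only the rungs that end in the most popular such point~$v$. They form a drawing of parallel $u$--$v$ edges. By Euler's formula, all its faces are discs bounded by two rungs, except for faces of total length~$\Oh(1)$. So these rungs split into~$\Oh(1)$ sequences in which consecutive rungs bound a disc face.

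Cut the sequences into disjoint runs $P_1,\dots,P_b$ of $b=2\omega+(2c+5)L$ rungs. Each run spans an open disc~$\Delta$ bounded by $P_1\cup P_b$. Discard the discs that contain a contracted point. We are left with $\Omega(m)-\Oh(1)$ disjoint discs, all of whose vertices lie in the band.

Fix such a disc~$\Delta$, view it as the plane, and let~$\Gamma_\Delta$ be the subgraph of the current~$\Gamma$ induced by the vertices in it. We find the configuration of Lemma~\ref{lem:patch} in~$\Gamma_\Delta$. The edges of~$T$ between levels~$j$ and~$j+1$ separate~$u$ from~$v$. By planar duality, in the strip between~$P_\omega$ and~$P_{b-\omega}$ some curve joins these two rungs and meets~$T$ only in interior points of such edges. On every $(2c+5)$-th rung of the strip choose an edge met by the curve, obtaining $e_1,\dots,e_L$. Let~$Q$ be the union of the curve and these edges.

We show that every curve from~$Q$ to the boundary of~$\Delta$ meets~$\Gamma_\Delta$ in at least $\omega/2-\Oh(1)$ points. Stop the curve when it first meets~$P_2$, $P_{b-1}$, or an edge of~$T$ with an end outside the band. If it does not stop on such an edge, then it has met at least $\omega-2$ rungs in points of~$\Gamma_\Delta$. Otherwise consider its part after the last visit to~$Q$ or to a deleted edge. Give each face of the original~$\Gamma$ the level of the vertex placed in it. This part starts at a face of level $j\pm\Oh(1)$ and ends at a face whose level differs from~$j$ by at least $\omega-\Oh(1)$. In between, it meets the original~$\Gamma$ only in points of~$\Gamma_\Delta$. At each such point the level of the face changes by at most two, since the two faces share a vertex. This proves the bound.

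As~$\omega$ is large, Observation~\ref{obs:peel} gives disjoint cycles $C_1,\dots,C_{L+c+3}$ of~$\Gamma_\Delta$ enclosing~$Q$, numbered from the outside. If a chosen edge~$e$ lies on~$P_r$, consider the closed region inside~$C_{L+1}$ and between $P_{r-c-2}$ and~$P_{r+c+2}$. These~$L$ regions are disjoint. A curve from~$e$ to the boundary of its region meets at least $c+2$ rungs or $c+2$ cycles. Hence~$e$ is enclosed by~$c$ disjoint cycles that bound discs within its region. The rung through~$e$ meets~$C_1$ on both sides of~$e$, so~$e$ lies on a cycle. The rungs also show that all these cycles and edges lie in one component~$\Pi$ of~$\Gamma_\Delta$.

The set $K=\pi^{-1}(V(\Pi))$ is connected in~$H$. Moreover, $\Pi$ is a patch of the current~$G$, with $\rep x=\pi^{-1}(x)$ and apex set $A\cup(N_G(K)\setminus V(H))$. Indeed, (P1) and (P3) hold because~$\Pi$ has no rim vertex, and (P2) holds because a vertex enclosed by a cycle of~$\Pi$ has all its $\Gamma$-neighbors in~$\Pi$.

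If~$K$ is not bad for some disc, then Lemma~\ref{lem:patch} applies and $K\subseteq U_i$. We delete the edge it finds from~$\Gamma$, delete the represented edges from~$G$, and start over. Otherwise the discs give disjoint bad sets, so $m=\Oh(\beta_j+1)$, and we stop.

\subsubsection*{The separator}
For each kept index~$i$, start from the original graphs and thin both bands of~$i$. By Observation~\ref{obs:thin} the result~$G_i$ is a $U_i$-thinning. By Menger's theorem, $\Oh(\beta_j+1)$ vertices meet all rungs of the band with center~$j$. Let~$Y'$ consist of these vertices for both bands, and of the~$\Oh(q)$ vertices of~$X$ in or between the two bands. A component of $\Gamma-Y'$ that reaches above the upper band lies entirely above level~$j_0$, so it is light. The same holds below. Every other component avoids~$X$, so it is light as well.

Obtain~$Y_i$ from $Y'\cap V(\Gamma)$ by replacing each flap vertex by its original neighbors, replacing each rim vertex by its bag, and adding~$A$. Let~$D$ be a component of $G_i[V(H)]-Y_i$. If~$D$ avoids~$V_0$, it is light by Proposition~\ref{prop:structure}. Otherwise~$\pi(D)$ lies in one component of $\Gamma-Y'$. Away from the vortices this follows edge by edge. For a vortex vertex of~$D$, the rim vertices whose bags contain it form a path in~$\Gamma$ that avoids~$Y'$, and these paths account for all remaining edges. So~$D$ is light.

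Finally, the values~$\beta_j$ of disjoint bands sum to at most~$\beta$. Thus the~$2q$ sets~$Y_i$ have total size $\Oh(q^2+\beta)$, and we return the~$q$ smallest. \qed
\end{proof}

\subsection{Reducing the treewidth}\label{sec:tw}

\begin{lemma}\label{lem:tw}
Let $G-Z\in\C$ and $|Z|\le t$. Suppose $G-S_0\in\C$ for some unknown set $S_0\subseteq V(G)\setminus Z$ of size at most~$t$. A randomized polynomial-time algorithm, given $G$, $Z$, and~$t$, outputs a set~$U$, a $U$-thinning~$G'$ of~$G$, and a tree decomposition of~$G'$ of width~$\Oh(t)$. Every fixed set of at most~$t$ vertices avoids~$U$ with probability at least~$1/(2n)$. If~$\F$ contains a planar graph, the algorithm is deterministic and $U=\emptyset$.
\end{lemma}
\begin{proof}
If~$\F$ contains a planar graph, then $G-Z$ has bounded treewidth~\cite{RS5}. We decompose it~\cite{Book} and add~$Z$ to all bags.

In general we recurse on sets~$D$, starting with $D=V(G)\setminus Z$. In the current graph let $B=N(D)\setminus Z$ and $H=G[D\cup B]$, and mark~$B$. In a family of disjoint bad sets, at most $|B|+t$ meet $B\cup S_0$. Each of the others has more than~$a$ neighbors in~$Z$, so there are at most~$t$ of them by Lemma~\ref{lem:sparse}(a) for $G-S_0$. Hence we may take $\beta=|B|+2t$. If $q\ge4t$ is a large enough constant multiple of~$t$, the separators of Lemma~\ref{lem:cut} have size at most $|B|/8+\Oh(t)$.

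Apply that lemma twice in succession, first with unit weights on~$B$ and then with unit weights on~$D$. Each time choose one of the~$q$ outcomes uniformly at random, pass to its thinning, and add its set~$U_i$ to~$U$. Let~$Y$ be the union of the two separators. Create the bag $Z\cup B\cup Y$ and recurse on the components~$D'$ of $G[D]-Y$. They satisfy
\[|D'|\le|D|/2\qquad\text{and}\qquad|N(D')\setminus Z|\le|B|/2+|Y|\le3|B|/4+\Oh(t).\]
So all bags have size~$\Oh(t)$. Since $N(D')\subseteq Z\cup B\cup Y$ and later steps only delete edges, the bags form a tree decomposition of the final graph.

The recursion has at most $1+\log_2n$ rounds, and the sets~$D$ of one round are disjoint. Conditioned on the earlier rounds, a round puts a given vertex into~$U$ with probability at most~$2/q$. It therefore misses a fixed set of at most~$t$ vertices with probability at least~$1/2$. \qed
\end{proof}

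\section{Counting and comparing types}\label{sec:types}

\subsection{Refining a decomposition}

An \emph{$X$-bridge} of~$G$ is an edge of~$G[X]$, or a component of $G-X$ together with its edges to~$X$. Its vertices in~$X$ are its \emph{attachments}. Let $\mathcal N(G,X)$ be the family of distinct attachment sets of $X$-bridges. If~$X$ is guarding, Lemma~\ref{lem:sparse}(b) gives
\begin{equation}\label{eq:total}
\sum_{N\in\mathcal N(G,X)}(|N|+1)=\Oh(|X|+1).
\end{equation}
For $M\subseteq V(G)$, call $(G,X,M)$ \emph{$\rho$-fine} if every component~$D$ of $G-X$ satisfies $|N(D)|+|D\cap M|\le\rho$.

\begin{lemma}\label{lem:refine}
Let~$\rho$ be at least a suitable constant, let~$X$ be guarding, and let $(G,X,M)$ be $16\rho$-fine. In polynomial time we can compute a $U$-thinning~$G'$ with $U\cap(X\cup M)=\emptyset$ and a set $X'\supseteq X$ such that $(G',X',M)$ is $\rho$-fine, each component of $G-X$ contains at most~$\rho$ vertices of~$X'$, and
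\[|X'\setminus X|=\Oh\big((|X|+|M|)/\sqrt\rho\big).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sparse}(b), only $\Oh((|X|+|M|)/\rho)$ components violate $\rho$-fineness. Consider such a component~$D$ and put $W=N(D)\cup(D\cap M)$, so that $|W|\le16\rho$. Let $Z_1,Z_2\subseteq X$ be two of the sets from the definition of guarding.

For $j=1,2$ let $H_j=G[N[D]\setminus Z_j]\in\C$, and mark $W\setminus Z_j$. A bad set that avoids~$W$ lies in~$D$ and has more than~$a$ neighbors in $Z_j\cap N(D)$. By Lemma~\ref{lem:sparse}(a) for $G-Z_{3-j}$, at most~$|W|$ such sets are disjoint. So Lemma~\ref{lem:cut} applies with $\beta=2|W|$ and $q=\lceil\sqrt\rho\rceil$, and gives separators of size $\Oh(\sqrt\rho)$.

Start with $Y=\emptyset$. While a component of some $H_j-Y$ has more than~$\rho/4$ vertices of~$W$, apply the lemma to~$H_j$ with unit weights on these vertices. Pass to the first thinning it returns and add its separator to~$Y$. Each application splits the weighted vertices into parts of at most half the size. For each~$j$ there are thus at most six generations of at most~$64$ applications. Hence $|Y|=\Oh(\sqrt\rho)$, which is at most~$\rho/2$. Add $Y\cap D$ to~$X$.

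Let~$D'$ be a component of the thinned graph $G[D]-Y$. Then $N(D')\cup(D'\cap M)\subseteq Y\cup W$. For each~$j$, the vertices of this set outside $Y\cup Z_j$ lie in one component of $H_j-Y$, so there are at most~$\rho/4$ of them. As $Z_1\cap Z_2=\emptyset$, the set has size at most~$\rho$. \qed
\end{proof}

We always use this lemma on the following schedule. Let~$B$ be guarding with $|B|\le t$. Put $d=\lceil\log_2t\rceil$ and $\rho_j=16^j\rho_0$, for a large constant~$\rho_0$. Let $M_d\supseteq\dots\supseteq M_0$ satisfy $|M_j|\le2^jt$. Then $(G,B,M_d)$ is $\rho_d$-fine, because $t+2^dt\le\rho_d$. Starting from $X=B$, apply the lemma with $\rho=\rho_j$ and $M=M_j$ for $j=d-1,\dots,0$. As long as $|X|\le2t$, step~$j$ adds $\Oh(2^{-j}t/\sqrt{\rho_0})$ vertices. We fix~$\rho_0$ so large that these terms sum to at most~$t$. Then $|X|\le2t$ holds throughout.

A first consequence is an algorithmic form of the linear bound on representatives from~\cite{BST}.

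\begin{lemma}\label{lem:small}
Given $R\in\C$ and $B\subseteq V(R)$ with $|B|\le t$, we can compute in polynomial time a graph $R'\equiv_BR$ with~$\Oh(t)$ vertices and edges.
\end{lemma}
\begin{proof}
The set~$B$ is guarding, with all~$Z_j$ empty. Run the schedule with all~$M_j$ empty. By~\eqref{eq:total} we obtain~$\Oh(t)$ attachment sets~$N$, each of size at most~$\rho_0$. For each~$N$, replace the union of the bridges with attachment set~$N$ by a smallest graph that has the same shapes for the boundary~$N$. These graphs come from a fixed finite list. By Observation~\ref{obs:cong} the type is preserved. \qed
\end{proof}

\subsection{Few deletions produce few types}

\begin{theorem}\label{thm:count}
Let $Z\subseteq B\subseteq V(G)$ with $|B|\le t$ and $G-Z\in\C$. Let~$\mathcal S$ be the family of all $S\subseteq V(G)\setminus B$ with $|S|\le t$ and $G-S\in\C$. Then the graphs $G-S$ for $S\in\mathcal S$ have $2^{\Oh(t)}$ different types with respect to~$B$.
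\end{theorem}
\begin{proof}
We first make the boundary guarding. Fix $S'\in\mathcal S$ and split~$\mathcal S$ according to $I'=S\cap S'$. In each class fix a member~$S''$, and split the class further according to $I''=S\cap S''$. This gives at most~$4^t$ classes. For one of them, delete $I'\cup I''$ from the graph and from the members of the class. Since $S'\cap S''=I'$, the sets $Z$, $S'\setminus I'$, and $S''\setminus I''$ are pairwise disjoint. Removing any one of them leaves a graph in~$\C$, and all members of the class avoid them. Add them to the boundary, which can only split types. After tripling~$t$, we may thus assume that~$B$ is guarding.

Let~$\theta$ be the number of types, and let $P=2^d$ with~$d$ as in the schedule. We show that for any $S_1,\dots,S_P\in\mathcal S$, the sequence of types of the graphs $G-S_i$ can be encoded in~$\Oh(Pt)$ bits. This gives $\theta^P\le2^{\Oh(Pt)}$, which proves the theorem.

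Place $S_1,\dots,S_P$ at the leaves of a complete binary tree of height~$d$. For a node~$x$, let~$M_x$ be the union of the sets below it. At the root put $(G_x,X_x)=(G,B)$. For a child~$y$ of~$x$, at height~$j$, obtain $(G_y,X_y)$ by applying Lemma~\ref{lem:refine} to $(G_x,X_x,M_y)$ with $\rho=\rho_j$. Every root-to-leaf path follows the schedule, so $|X_y|\le2t$.

We will number each set~$X_y$, extending the numbering of its parent. The \emph{skeleton} of~$y$ consists of~$|X_y|$ and the family $\mathcal N(G_y,X_y)$, written in terms of these numbers. The skeleton of the root is fixed.

\begin{claim}
Let~$y$ have height~$j$ and parent~$x$. For a suitable numbering, the skeleton of~$y$ can be described in $\Oh((j+1)t)$ bits, given the skeleton of~$x$.
\end{claim}

For each set in $\mathcal N(G_y,X_y)$, select one $X_y$-bridge that has it as its attachment set. Each selected bridge lies within an $X_x$-bridge of~$G_x$. Call an $X_x$-bridge \emph{active} if it contains a selected bridge or a \emph{new} vertex, that is, one of $X_y\setminus X_x$. By~\eqref{eq:total} there are~$\Oh(t)$ active bridges. Sort them lexicographically by attachment set, and number the new vertices bridge by bridge in this order. Then write down:
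\begin{enumerate}
\item for each $N\in\mathcal N(G_x,X_x)$, the number of active bridges with attachment set~$N$;
\item for each active bridge, its number of new vertices, its number of selected bridges, and the number of attachments of each of these;
\item each attachment of each selected bridge, as an index into the list of attachments and new vertices of the active bridge containing it.
\end{enumerate}
By~\eqref{eq:total}, the first two items consist of~$\Oh(t)$ numbers with sum~$\Oh(t)$. In unary they take~$\Oh(t)$ bits. The third item consists of~$\Oh(t)$ indices into lists of length at most $\rho_{j+1}+\rho_j$, and each index takes $\Oh(j+1)$ bits. This proves the claim.

Now let~$y$ be the leaf of~$S_i$. Write down which numbers belong to $X_y\cap S_i$. For each $N\in\mathcal N(G_y,X_y)$, take the union of the bridges with attachment set~$N$, delete~$S_i$, and write down its type with respect to $N\setminus S_i$. Since $|N|\le\rho_0$, this takes~$\Oh(t)$ bits in all. By Observation~\ref{obs:cong}, these data and the skeleton determine the type of $G_y-S_i$ with respect to~$B$. By Observation~\ref{obs:thin}, $G_y$ is a $U$-thinning of~$G$ for a set~$U$ that avoids $B\cup S_i$. Hence $G_y-S_i\equiv_BG-S_i$.

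There are $P/2^j$ nodes at height~$j$, so the total length is
\[\Oh(Pt)+\sum_{j=0}^{d-1}\frac P{2^j}\cdot\Oh((j+1)t)=\Oh(Pt),\]
as required. \qed
\end{proof}

\subsection{Testing equivalence}

\begin{lemma}\label{lem:test}
Given $R,R'\in\C$ on at most~$n$ vertices and a boundary~$B$ with $|B|\le t$, we can decide whether $R\equiv_BR'$ in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:small} we may assume that both graphs have~$\Oh(t)$ vertices and edges. Connectivity is easy to compare. By symmetry it remains to decide whether some context~$\Lambda$ has $R\cup\Lambda\notin\C$ and $R'\cup\Lambda\in\C$.

Given such a context, take an obstruction~$O$ in $R\cup\Lambda$. Restrict~$\Lambda$ to~$B$ and the part of~$O$ not in~$R$, and suppress its non-branch vertices outside~$B$. As~$\C$ is minor-closed, both properties are preserved, and at most~$p$ vertices remain outside~$B$. After adding~$p$ isolated vertices to $R$, $R'$, and~$B$, we may thus assume $V(\Lambda)=B$. Trying all such contexts gives a \emph{naive test}, which takes time $2^{\Oh(\tau^2)}\cdot n^{\Oh(1)}$ for a boundary of size~$\tau$.

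\emph{Reducing to degree constraints.} Guess the graph $J\in\J$ that~$O$ subdivides, and the branch vertices. For each $e\in E(J)$, guess the set~$V_e$ of inner vertices of its path and the set~$E_e$ of edges of this path in~$R$. We require the sets~$V_e$ to be disjoint and free of branch vertices. There are $2^{\Oh(t)}$ guesses. The path must have degree two on~$V_e$, degree one at its two ends, and degree zero elsewhere. Let~$\delta_e(v)$ be this required degree minus the degree of~$v$ in~$E_e$. Reject the guess unless every~$\delta_e$ is non-negative and vanishes outside~$B$.

A \emph{completion} is a family of loopless multigraphs~$\Lambda_e$ on~$B$ with degrees~$\delta_e$. Let~$\Lambda$ be the simple graph underlying their union. For \emph{every} completion, the multigraph formed by~$E_e$ and~$\Lambda_e$ has exactly two vertices of odd degree. It therefore contains a path between them with inner vertices in~$V_e$. These paths form an obstruction, so $R\cup\Lambda\notin\C$. It suffices to decide, for each guess, whether some completion has $R'\cup\Lambda\in\C$.

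\emph{Searching for a completion.} Such a graph $R'\cup\Lambda$ is $K_h$-minor-free and has~$\Oh(t)$ vertices. It therefore has a tree decomposition with bags of size at most $\tau=\Oh(\sqrt t)$~\cite{AST}. A \emph{fragment} consists of a subgraph of~$R'$, multigraphs~$\Lambda_e$ on its vertices with degrees at most~$\delta_e$, and a boundary of at most~$\tau$ of its vertices. Its \emph{label} records the subgraph of~$R'$, the boundary, and the degrees in each~$\Lambda_e$. There are $2^{\Oh(t)}$ labels.

Two fragments can be \emph{joined} if their common vertices lie in both boundaries and their degrees sum to at most~$\delta_e$ for each~$e$. The join takes the union of the subgraphs, adds the multigraphs, and keeps any subset of at most~$\tau$ boundary vertices. Whether a join is possible, and the label of the result, depend only on the two labels and the kept subset. Following the tree decomposition, $R'\cup\Lambda$ can be built by joins from single vertices and edges, with all intermediate graphs in~$\C$.

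Start with the single vertices and edges and perform joins exhaustively. Store a fragment only if its graph is in~$\C$ and no stored fragment has the same label and type. By Observation~\ref{obs:cong} and induction, every fragment in~$\C$ that can be built has the label and type of a stored one. We accept if a stored fragment contains all of~$R'$ and has degrees exactly~$\delta_e$.

By Lemma~\ref{lem:small} there are $2^{\Oh(\tau^2)}=2^{\Oh(t)}$ types per label, and the naive test compares two fragments in time~$2^{\Oh(t)}$. So the search takes time~$2^{\Oh(t)}$. \qed
\end{proof}

\section{Finding large secluded minor-free subgraphs}\label{sec:alg}

Sections~\ref{sec:dp}--\ref{sec:time} solve the following problem. Section~\ref{sec:final} reduces the main problem to it.

\problembox{Rooted Compression}{A graph~$G$, integers $0\le k\le t$, a set~$Z$ with $|Z|\le t$ and $G-Z\in\C$, a vertex $r\in Z$, and weights $w\colon V(G)\to\mathbb Z$.}{$t$}{Among the sets $S\subseteq V(G)\setminus Z$ with $|S|\le k$ and $G-S\in\C$, find one that maximizes the weight of the component of~$r$ in $G-S$, if there is any.}

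\subsection{The algorithm}\label{sec:dp}

Apply Lemma~\ref{lem:tw} to obtain~$U$, $G'$, and a tree decomposition. If its width bound is exceeded, then no feasible set exists and we stop. Otherwise make the decomposition rooted and binary, with~$Z$ in every bag and root bag~$Z$. For a node~$x$, let~$B_x$ be its bag, $V_x$ the union of the bags in its subtree, and $G_x=G'[V_x]$.

A \emph{partial solution} at~$x$ is a pair~$(S,C)$ such that $S\subseteq V_x\setminus(Z\cup U)$, $|S|\le k$, $G_x-S\in\C$, and~$C$ is a union of components of $G_x-S$ that each meet~$B_x$. Its weight is~$w(C)$. Its \emph{signature} consists of $|S|$, $S\cap B_x$, $C\cap B_x$, and the type of $G_x-S$ with respect to $B_x\setminus S$.

We compute a table for each node~$x$, from the leaves upwards.
\begin{enumerate}
\item For every pair of disjoint subsets of~$B_x$ and every choice of one entry from each child's table, form the coordinatewise union.
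\item Discard the pairs that are not partial solutions at~$x$.
\item Group the others by signature, using Lemma~\ref{lem:test}, and keep a heaviest pair from each group.
\end{enumerate}
Among the entries~$(S,C)$ at the root for which~$C$ is the component of~$r$, take a heaviest one and return~$S$.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:correct}
The algorithm returns a best feasible set among those that avoid~$U$, if there is any.
\end{lemma}
\begin{proof}
We show by induction that for every partial solution~$(S,C)$ at~$x$, the table has an entry with the same signature and at least the same weight. Let~$y$ be a child of~$x$. A component of $G_y-S$ that avoids~$B_y$ is also a component of $G_x-S$ that avoids~$B_x$. So $(S\cap V_y,C\cap V_y)$ is a partial solution at~$y$. Replace it by the entry with the same signature.

This changes nothing on~$B_y$ or outside~$V_y$, preserves~$|S|$, and does not decrease the weight. By Observation~\ref{obs:cong} it preserves the type at~$x$, membership in~$\C$, and connectivity among the vertices outside $V_y\setminus B_y$. The new set~$C$ is still a union of components. Each of its vertices in~$V_y$ is connected to $C\cap B_y$, and hence to~$B_x$. So we obtain a partial solution with the same signature. After doing this for each child, we have a pair formed in Step~1. This completes the induction.

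At the root, the signature determines whether~$C$ is the component of~$r$. So the output is optimal in~$G'$ among the sets that avoid~$U$. As~$G'$ is a $U$-thinning, such sets have the same feasibility and value in~$G$ and~$G'$. \qed
\end{proof}

\subsection{Runtime analysis}\label{sec:time}

\begin{lemma}\label{lem:rc}
\textsc{Rooted Compression} can be solved in time $2^{\Oh(t)}\cdot n^{\Oh(1)}\cdot\log(1/\varepsilon)$ with error probability at most~$\varepsilon$, for any $0<\varepsilon\le1/2$. Any returned set is feasible. If~$\F$ contains a planar graph, the algorithm is deterministic.
\end{lemma}
\begin{proof}
Bags have size~$\Oh(t)$, so there are $2^{\Oh(t)}$ choices for $|S|$, $I=S\cap B_x$, and $C\cap B_x$. For each choice, Theorem~\ref{thm:count} applies to $G_x-I$ with boundary $B_x\setminus I\supseteq Z$ and leaves $2^{\Oh(t)}$ types. So every table has $2^{\Oh(t)}$ entries, and by Lemma~\ref{lem:test} it is computed in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.

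A fixed optimum avoids~$U$ with probability at least~$1/(2n)$. By Lemma~\ref{lem:correct} it suffices to take the best of $\lceil2n\ln(1/\varepsilon)\rceil$ independent runs. Only Lemma~\ref{lem:tw} uses randomness. \qed
\end{proof}

Call~$X$ a \emph{deletion set} if $G-X\in\C$. By iterative compression~\cite{RSV}, Lemma~\ref{lem:rc} also finds a deletion set of size at most~$s$, if one exists, in time $2^{\Oh(s)}\cdot n^{\Oh(1)}$ and with the same guarantees. To compress a deletion set of size~$s+1$, guess the part that stays in the solution, delete it, and use the remaining part as~$Z$ with an arbitrary root.

\subsection{Covering and finding large secluded subgraphs}\label{sec:final}

For non-adjacent vertices~$r$ and~$z$, one can list at most~$4^s$ \emph{important} $r$--$z$ separators of size at most~$s$ in time $4^s\cdot n^{\Oh(1)}$, with the following property. For every $r$--$z$ separator of size at most~$s$, the component of~$r$ is contained in the component of~$r$ for a listed separator~\cite{Marx,CLL,Book}.

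\begin{lemma}\label{lem:imp}
Given $X\subseteq V(G)$, a vertex~$r$, and $s\ge0$, in time $4^s\cdot n^{\Oh(1)}$ we can list at most~$4^s$ sets~$R$ with $|N(R)|+|R\cap X|\le s$, such that every connected set $C\ni r$ with $|N(C)|+|C\cap X|\le s$ lies in one of them.
\end{lemma}
\begin{proof}
Add a vertex~$z$, and for each $x\in X$ a vertex~$x'$ adjacent to~$x$ and~$z$. List the component~$R$ of~$r$ for each important $r$--$z$ separator. Then $R\subseteq V(G)$, and the separator contains $N_G(R)\cup\{x':x\in R\cap X\}$. Conversely, $N_G(C)\cup\{x':x\in C\cap X\}$ is a separator of size at most~$s$ for which the component of~$r$ is~$C$. \qed
\end{proof}

\begin{theorem}\label{thm:cover}
Let~$\mathcal G$ be any hereditary class, $G$ a graph, $r\in V(G)$, and $k\ge0$. There are at most~$16^k$ pairs~$(R,Z)$ such that:
\begin{enumerate}
\item $N(R)\subseteq Z\subseteq N[R]$, $|Z|\le2k$, and all components of $G[R\setminus Z]$ are in~$\mathcal G$;
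\item every connected $k$-secluded set $C\ni r$ with $G[C]\in\mathcal G$ lies in one of the sets~$R$.
\end{enumerate}
For $\mathcal G=\C$ such pairs can be computed in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$, using searches for deletion sets of size at most~$2k$.
\end{theorem}
\begin{proof}
Let~$X$ be a set such that all components of $G-X$ are in~$\mathcal G$, and let~$C$ be as in the statement. Then $(X\setminus C)\cup N(C)$ has the same property as~$X$: one remaining component is~$G[C]$, and all others avoid~$X$. If~$X$ has minimum size, it follows that $|C\cap X|\le k$ for every such~$C$. Lemma~\ref{lem:imp} with $s=2k$ then gives the sets~$R$, and we put $Z=N(R)\cup(R\cap X)$.

For the algorithm we only need a deletion set~$X$ with $|C\cap X|\le k$ for all~$C$. Start with $X=V(G)$ and order it arbitrarily. For each prefix~$X_i$ of~$X$, apply Lemma~\ref{lem:imp} to~$X_i$ with $s=2k+1$. For each listed~$R$, put $X'=R\cap X_i$ and search for a deletion set of $G-(X\setminus X')$ of size less than $|X'|\le2k+1$. If one is found, substitute it for~$X'$ and start over. This happens at most~$n$ times.

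Suppose that $|C\cap X|>k$ for some~$C$. Then some prefix has $|C\cap X_i|=k+1$, and one of its listed sets~$R$ contains~$C$. The set $(X'\setminus C)\cup N(C)$ is smaller than~$X'$. Together with $X\setminus X'$ it contains the deletion set $(X\setminus C)\cup N(C)$. So the procedure does not stop at this~$X$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
For every finite family~$\F$, \textsc{$k$-Secluded Connected $\F$-Minor-Free Subgraph} has a randomized algorithm running in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$. Any returned set is feasible, and if a feasible set exists, an optimal one is returned with probability at least~$2/3$. If~$\F$ contains a planar graph, the algorithm is deterministic.
\end{theorem}
\begin{proof}
For each $r\in V(G)$ compute the pairs~$(R,Z)$ of Theorem~\ref{thm:cover}, and add~$r$ to~$Z$. Try every partition of~$Z$ into sets $Z_{\mathrm{in}},Z_{\mathrm{nb}},Z_{\mathrm{out}}$ with $r\in Z_{\mathrm{in}}\subseteq R$ and $|Z_{\mathrm{nb}}|\le k$. Let $\hat G=G[R\setminus(Z_{\mathrm{nb}}\cup Z_{\mathrm{out}})]$, so that $\hat G-Z_{\mathrm{in}}\in\C$. Change the weight of every vertex with a $G$-neighbor in~$Z_{\mathrm{out}}$ to $-w(V(G))$. Solve \textsc{Rooted Compression} on~$\hat G$ with deletion set~$Z_{\mathrm{in}}$, root~$r$, budget $k-|Z_{\mathrm{nb}}|$, and $t=2k+1$. Return the heaviest root component of positive weight found in any call.

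Let~$C$ be such a component, obtained from a set~$S$. It is connected and $\F$-minor-free. Its weight is positive, so it has no neighbor in~$Z_{\mathrm{out}}$ and its weights are the original ones. Since $N(R)\subseteq Z$, we get $N_G(C)\subseteq S\cup Z_{\mathrm{nb}}$. So~$C$ is feasible.

Conversely, let~$C$ be optimal and $r\in C$, and take a pair with $C\subseteq R$. Consider the partition with $Z_{\mathrm{in}}=Z\cap C$ and $Z_{\mathrm{nb}}=Z\cap N(C)$, and put $S=N(C)\setminus Z\subseteq R$. Then~$C$ is the component of~$r$ in $\hat G-S$, and its weights are unchanged. All other components lie in $G[R\setminus Z]$, so $\hat G-S\in\C$. Hence this call finds a set of weight at least~$w(C)$.

In total, Lemma~\ref{lem:rc} is used $2^{\Oh(k)}\cdot n^{\Oh(1)}$ times. A choice of~$\varepsilon$ with $\log(1/\varepsilon)=\Oh(k+\log n)$ makes all these calls succeed with probability at least~$2/3$. \qed
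\end{proof}

The lower-bound construction of~\cite{JKWa} applies here too. Add a universal vertex of weight~$n$ to an $n$-vertex graph with unit weights, and put $k=n$. A heaviest induced tree then consists of the new vertex and a maximum independent set. So time $2^{o(k)}\cdot n^{\Oh(1)}$ for $\F=\{K_3\}$ would contradict ETH.

\section{Conclusion}\label{sec:concl}

A heaviest connected $k$-secluded subgraph from any fixed minor-closed class can be found in single-exponential time. Randomness enters only in Lemma~\ref{lem:tw}, and it remains open whether it can be removed when~$\F$ has no planar member. The degree of our polynomial depends on~$\F$, and it would be useful to make it an absolute constant.

Donkers et al.~\cite{DJK} can also count optimal secluded trees. Our method does not do this directly, because the regions of Theorem~\ref{thm:cover} overlap and a thinning keeps only some of the solutions. Can optimal solutions be counted in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ for every~$\F$? Finally, Theorem~\ref{thm:cover} holds for all hereditary classes, so it offers a starting point for targets that are not minor-closed, such as chordal graphs.

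\end{document}
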